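\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\oz{\overline z}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cnmv{\cN^m_\nu}
\newcommand\cpmv{\cP^m_\nu}
\newcommand\crmv{\mathcal R^m_\nu}
\newcommand\csmv{\mathcal S^m_\nu}
\newcommand\amn{\mathcal A^\m_\nu}
\newcommand\imv{I^m_\nu}
\newcommand\m{{\mathbf m}}
\newcommand\tg{\widetilde G}
\newcommand\tk{\widetilde K}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fm{\mathfrak m}
\newcommand\ft{\mathfrak t}

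\begin{document}

\title[Nearly holomorphic kernels]{Nearly holomorphic Bergman kernels from Harish-Chandra's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 32M15; Secondary 46E22, 43A90}
\keywords{Nearly holomorphic functions, Bergman kernel, spherical function, bounded symmetric domain}

\begin{abstract}
Engli\v s, Youssfi and Zhang expressed the weighted Bergman kernels of nearly holomorphic
functions on a bounded symmetric domain as finite sums of spherical functions. Their proof
combines Shimeno's Plancherel formula with Zhang's realization of the relative discrete series.
We give a short proof which needs neither. At the relevant parameters, the integrand in
Harish-Chandra's formula for the spherical function is itself nearly holomorphic, and a
dimension count does the rest. The coefficients are then put in closed form by means of the
classical formula for formal degrees.
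\end{abstract}

\maketitle

\section{Introduction}
Fix an irreducible bounded symmetric domain $\Omega\subset\CC^d$ in its standard circular
realization, with rank~$r$, genus~$p$ and Jordan triple determinant $h(z,w)$. For $\nu\in\RR$ put
$$ d\mu_\nu(z):=h(z,z)^{\nu-p}\,dz. $$
This measure is finite exactly when $\nu>p-1$. The holomorphic functions in
$L^2(\Omega,d\mu_\nu)$ then have the reproducing kernel $c_\nu h(z,w)^{-\nu}$, where
$c_\nu=1/\mu_\nu(\Omega)$.

Let $\Psi(z):=-\log h(z,z)$ be the potential of the invariant K\"ahler metric. Following
Shimura~\cite{Shi}, a function is \emph{nearly holomorphic of order~$m$} if it is a polynomial
of degree $<m$ in $\partial_1\Psi,\dots,\partial_d\Psi$ with holomorphic coefficients. These
functions form a space~$\cN^m$, and the elements of $\cP^m:=h(z,z)^{m-1}\cN^m$ are called
\emph{invariantly polyanalytic}. Write $\cnmv$ and $\cpmv$ for the intersections of the two spaces
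with $L^2(\Omega,d\mu_\nu)$, and $N^m_\nu$ and $P^m_\nu$ for their reproducing kernels.
The main theorem of Engli\v s, Youssfi and Zhang \cite[Theorems~6 and~11]{EYZ} recovers both
kernels from the function $N^m_\nu(\cdot,0)$, and states that
\begin{equation}\label{MAIN}
N^m_\nu(z,0)=\sum_{|\m|<m,\ m_1<\frac{\nu-p+1}2} d_\nu(\m)\,\Phi_{\lambda_\m}(z).
\end{equation}
Here $\m$ runs through signatures, $\Phi_{\lambda_\m}$ is the spherical function of type $\nu$
with the parameter \eqref{LAM} below, and $d_\nu(\m)=\|\Phi_{\lambda_\m}\|^{-2}$ is the
Plancherel mass of that parameter.

For the ball, \eqref{MAIN} goes back to Zhang~\cite{Zh1}. The general proof in \cite{EYZ} rests on two
substantial theorems. One is Shimeno's Plancherel formula for line bundles over~$\Omega$ \cite{Shm},
obtained by a residue calculus in $r$ variables. The other is Zhang's description~\cite{Zh2} of
the discrete part of that formula by nearly holomorphic functions; see also~\cite{DOZ}.
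One can also approach \eqref{MAIN} through the hypergeometric functions and Jacobi polynomials of Heckman
and Opdam~\cite{HS}, but this requires their theory together with the radial parts of the invariant
differential operators. The square integrable hypergeometric functions of type $BC$ were classified
by Honda, Oda and Shimeno~\cite{HOS}, again by residues.

Our purpose is to derive \eqref{MAIN} directly from the definition of a spherical function as the
average of a Poisson-type kernel over the isotropy group. On the unit disc, the kernel belonging
to the $k$-th summand is
$$ (1-z)^{-\nu}\Big(\frac{|1-z|^2}{1-|z|^2}\Big)^k=(1-z)^{k-\nu}\big(1-(1-z)\,\partial\Psi\big)^k, $$
which is visibly nearly holomorphic. The same happens on every~$\Omega$: the kernel is
\begin{equation}\label{KEY}
h(z,e)^{-\nu}\,\Delta_\m(y^{-1}),
\end{equation}
where $\Delta_\m$ is a conical polynomial and $y$ is the cone-valued height in the Siegel
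realization, and $y^{-1}$ is a derivative of a K\"ahler potential. The averages of the
functions \eqref{KEY} are mutually orthogonal, and there are enough of them to span the radial
part of~$\cnmv$. This gives~\eqref{MAIN}.

Apart from the structure theory of $\Omega$, the argument quotes two classical facts: Cayley's
identity \eqref{CAY}, and the parametrization \eqref{WEYL} of spherical functions by Weyl group
orbits. It involves no spectral decomposition and no radial differential equation. One further
classical result, Harish-Chandra's formal degree formula~\cite{HC}, enters only afterwards, to
write $d_\nu(\m)$ as an explicit product. The conjecture of \cite{EYZ} and the compact case
considered there are not discussed.

Several ingredients have precedents. Counting radial functions as symmetric polynomials is the
idea of \cite[Section~3]{EYZ}; Proposition~\ref{PA} reproves the part we need by a shorter
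argument. Polynomials in $y^{-1}$ are Shimura's basic examples~\cite{Shi}, and conical functions
of $y$ are the standard form of Harish-Chandra's integrand, see e.g.~\cite{UU}. The closest
relative of \eqref{KEY} is the highest weight vector $\Delta_\m(\partial\Psi)$ of~\cite{Zh2},
whose square integrability is proved there by clearing a denominator~$h^{m_1}$, as it is here.
That vector averages to zero for $\m\ne0$, whereas \eqref{KEY} averages to the spherical function
itself. Lemma~\ref{LC} is the familiar functional equation argument, cf.~\cite{Go}.
In the last section, the use of infinitesimal characters follows~\cite{Shm}, and the splitting of a product over roots into
rank one factors is as in~\cite{GG}.

Section~2 collects notation and standard facts. Section~3 bounds the number of radial nearly
holomorphic functions and constructs a supply of them. Section~4 recognizes these as spherical
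functions and proves the theorem. Section~5 evaluates the coefficients.

\section{Prerequisites on Cartan domains}
The facts recalled in this section can be found in \cite{Lo}, \cite{KW}, \cite{FK1} and~\cite{FK2}.
Let $G$ be the identity component of the automorphism group of~$\Omega$, let $K$ be the stabilizer
of~$0$, and let $a,b$ be the characteristic multiplicities, so that $p=(r-1)a+b+2$. Choose a Jordan
frame $e_1,\dots,e_r$, of vectors of length one, and put $e=e_1+\dots+e_r$.
A \emph{signature} is a tuple $\m$ of integers $m_1\ge\dots\ge m_r\ge0$, and $|\m|=\sum_jm_j$.

Every $K$-orbit in $\Omega$ meets the polydisc of points $z=\sum_jt_je_j$, $|t_j|<1$. Suitable
elements of $K$ rotate the $t_j$ independently, and others permute them. At such a point
\begin{equation}\label{GRAD}
\partial\Psi(z)=\sum_{j=1}^r\frac{\overline t_j}{1-|t_j|^2}\,\spr{\cdot,e_j}.
\end{equation}
A \emph{radial} (i.e.~$K$-invariant) function is thus a symmetric function of the variables
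$x_j:=|t_j|^2/(1-|t_j|^2)$. On radial functions, integration against $d\mu_\nu$ becomes integration
over $\RR^r_+$ against
\begin{equation}\label{POL}
d\sigma_\nu(x):=c_\Omega\prod_jx_j^b(1+x_j)^{-\nu}\prod_{i<j}|x_i-x_j|^a\,dx,
\end{equation}
with a constant $c_\Omega>0$. Norms and inner products of functions are those of $L^2(\Omega,d\mu_\nu)$.
The average
$$ f^\natural(z):=\int_Kf(kz)\,dk $$
is the orthogonal projection onto radial functions, and it does not change $f(0)$. It preserves~$\cN^m$,
because $K$ acts linearly on~$\partial\Psi$. The space $\cN^m$ is also the kernel of the $m$-th power
of the invariant Cauchy-Riemann operator (see \cite{Shi}, \cite[Section~2]{Zh2}). That power has injective
symbol, so $\cnmv$ is closed in $L^2(\Omega,d\mu_\nu)$.

Let $\tg$ be the universal cover of $G$, let $\tk$ be the preimage of~$K$, and let $J_g$ denote the complex
Jacobian, so that $|J_g(0)|^2=h(g0,g0)^p$. The operators
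$$ U_gf:=J_{g^{-1}}^{\nu/p}\cdot f\circ g^{-1},\qquad g\in\tg, $$
form a unitary representation on $L^2(\Omega,d\mu_\nu)$. They preserve $\cN^m$, since
$\Psi\circ g-\Psi$ is pluriharmonic. For $k\in\tk$, the function $U_kf$ is a constant multiple of $f\circ k^{-1}$.
If $\phi_w$ is the geodesic symmetry exchanging $w$ and~$0$, then
\begin{equation}\label{TW}
T_wf(z):=h(w,w)^{\nu/2}h(z,w)^{-\nu}f(\phi_wz)
\end{equation}
is a unimodular multiple of one of the~$U_g$. It is a unitary involution, hence self-adjoint.

In the Peirce decomposition $\CC^d=Z_1\oplus Z_{1/2}$ relative to $e$ we have $Z_1=V\oplus iV$,
where $V$ is a Euclidean Jordan algebra with unit~$e$. Denote its principal minors by
$\Delta_1,\dots,\Delta_r=\Delta$, and put
$\Delta_\m:=\Delta_1^{m_1-m_2}\Delta_2^{m_2-m_3}\cdots\Delta_r^{m_r}$, a polynomial of degree~$|\m|$.
On the symmetric cone of $V$ one has $\operatorname{grad}\log\Delta(y)=y^{-1}$, and
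\emph{Cayley's identity} \cite[Section~VII.1]{FK2}
\begin{equation}\label{CAY}
\Delta_\m(\partial_y)\,\Delta(y)^{-s}
=(-1)^{|\m|}\prod_{j=1}^r\Big(s-\frac{j-1}2a\Big)_{m_j}\cdot\Delta(y)^{-s}\Delta_\m(y^{-1})
\end{equation}
holds for all $s\in\CC$. Here $(s)_k=s(s+1)\cdots(s+k-1)$.

The Cayley transform $z\mapsto(\zeta,u)\in Z_1\times Z_{1/2}$ maps $\Omega$ biholomorphically onto
the Siegel domain on which
$$ y:=\operatorname{Re}\zeta-Q(u,u) $$
lies in the cone, $Q$ being a certain Hermitian map. It sends $0$ to $(e,0)$, and its Jacobian is a
constant multiple of $h(z,e)^{-p}$. We regard $y$ as a function of $z\in\Omega$; then
\begin{equation}\label{DET}
\Delta(y)=h(z,z)\,|h(z,e)|^{-2}.
\end{equation}

Finally, let $\tg=\tk AN$ be an Iwasawa decomposition, with $\fg,\fk,\fa$ the Lie algebras of
$\tg,\tk,A$. The positive restricted roots are $\beta_j$, $\frac12\beta_j$ and
$\frac12(\beta_i\pm\beta_j)$, $i<j$, with multiplicities $1$, $2b$ and~$a$. Their half-sum is
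$\rho=\frac12\sum_j(p-1-(j-1)a)\beta_j$, and the Weyl group $W$ consists of the signed
permutations of the~$\beta_j$. We choose the decomposition so that $NA$ acts on the Siegel domain by
affine maps with positive Jacobians, and on $y$ through the triangular group of the cone. Then
\begin{equation}\label{MIN}
\Delta_j(y^{-1})=e^{-(\beta_1+\dots+\beta_j)(H)}\qquad\text{at } z=n\exp(H)0,\quad n\in N,\ H\in\fa.
\end{equation}

\section{Radial nearly holomorphic functions}
Let $\crmv$ be the space of radial functions in~$\cnmv$. Let $\csmv$ be the space of symmetric
polynomials of degree $<m$ in $L^2(\RR^r_+,d\sigma_\nu)$, and $S^m_\nu$ its reproducing kernel.
The signatures occurring in \eqref{MAIN} form the set
$$ \imv:=\{\m:\ |\m|<m,\ 2m_1<\nu-p+1\}. $$
We begin with an upper bound.

\begin{proposition}\label{PA}
In the variables $x_j$ one has $\crmv\subset\csmv$, and $\dim\csmv\le\#\imv$.
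\end{proposition}

\begin{proof}
By \eqref{GRAD}, the restriction of $f\in\crmv$ to the polydisc has the form
$$ \sum_{|\alpha|<m}f_\alpha(t)\prod_{j=1}^r\Big(\frac{\overline t_j}{1-|t_j|^2}\Big)^{\alpha_j} $$
with holomorphic~$f_\alpha$. Averaging over the rotations of the $t_j$ leaves $f$ unchanged and replaces
$f_\alpha$ by its Taylor term $c_\alpha t^\alpha$. Hence $f=\sum_{|\alpha|<m}c_\alpha x^\alpha$, and $f\in\csmv$.

Suppose a nonzero element of $\csmv$ has degree $n$ in~$x_1$. For almost every $(x_2,\dots,x_r)$, its
squared modulus times the density \eqref{POL} is comparable to
$x_1^{2n+b-\nu+(r-1)a}=x_1^{2n+p-2-\nu}$ as $x_1\to\infty$. Fubini's theorem therefore forces
$2n<\nu-p+1$. So $\csmv$ lies in the span of the symmetrized monomials $x^\m$, $\m\in\imv$.
\end{proof}

Next we construct radial functions. For a signature~$\m$, define
$$ F_\m(z):=h(z,e)^{-\nu}\,\Delta_\m(y^{-1}). $$

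\begin{proposition}\label{PB}
The function $F_\m$ belongs to $\cN^{|\m|+1}$, and $h(z,z)^{m_1}F_\m^\natural(z)$ is bounded on~$\Omega$.
Consequently $F_\m^\natural\in\crmv$ for every $\m\in\imv$.
\end{proposition}

\begin{proof}
For $v\in V$, let $\partial_v$ be the holomorphic derivative with respect to $\zeta$ in the
direction~$v$. This is a holomorphic vector field on~$\Omega$, and $\partial_vy=v/2$. Applying it to
the logarithm of \eqref{DET} gives
$$ \tfrac12\spr{v,y^{-1}}=-\partial_v\Psi-\partial_v\log h(z,e). $$
Thus the coordinates of $y^{-1}$ lie in~$\cN^2$, and $F_\m\in\cN^{|\m|+1}$.

Now take $s=-m_1$ in~\eqref{CAY}. The product over $j$ is nonzero, because $m_j\le m_1$.
Substitute \eqref{DET}, and note that antiholomorphic factors commute with $\partial_\zeta$. We obtain
$$ h(z,z)^{m_1}F_\m(z)=\text{const}\cdot h(z,e)^{m_1-\nu}\,
\Delta_\m(\partial_\zeta)\big[h(z,z)^{m_1}h(z,e)^{-m_1}\big]. $$
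Since $h$ is a polynomial, the right-hand side is a finite sum $\sum_\alpha g_\alpha(z)\oz^\alpha$ with
$g_\alpha$ holomorphic on~$\Omega$. Averaging over the circle $z\mapsto e^{i\theta}z$, a subgroup of~$K$,
replaces $g_\alpha$ by its homogeneous part of degree~$|\alpha|$. The result is a polynomial in $z$
and~$\oz$, so it is bounded on~$\Omega$, and so is its average over~$K$.

It follows that $\|F_\m^\natural\|^2\le C\mu_{\nu-2m_1}(\Omega)$, which is finite if $\nu-2m_1>p-1$.
\end{proof}

\section{Spherical functions}
A function $f$ on $\Omega$ lifts to the function
$$ f^\#(g):=(U_{g^{-1}}f)(0)=J_g(0)^{\nu/p}f(g0) $$
on~$\tg$, and under this lift $U$ becomes left translation. For $\lambda\in\fa^{*\CC}$, define $E_\lambda$ on $\Omega$ by
\begin{equation}\label{ELAM}
E_\lambda^\#(n\exp(H)k)=e^{(\lambda+\rho)(H)}J_k^{\nu/p},\qquad n\in N,\ H\in\fa,\ k\in\tk.
\end{equation}
Clearly $E_\lambda(0)=1$, and $E_\lambda$ is an eigenfunction of $U_g$ for each $g\in AN$.
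The \emph{spherical function} of type $\nu$ with parameter $\lambda$ is
$$ \Phi_\lambda:=E_\lambda^\natural . $$
Written on the group, this is Harish-Chandra's integral
$$ \Phi_\lambda^\#(g)=\int_{\tk/Z(\tg)}e^{-(\lambda+\rho)H(g^{-1}k)}J^{-\nu/p}_{k^{-1}\kappa(g^{-1}k)}\,dk, $$
where $g\in\kappa(g)\exp(H(g))N$ and $Z(\tg)$ is the center. We shall use the standard parametrization
\begin{equation}\label{WEYL}
\Phi_\lambda=\Phi_{\lambda'}\iff\lambda'\in W\lambda;
\end{equation}
see \cite[Theorem~IV.4.3]{He} for $\nu=0$, and \cite[Part~I, Chapter~5]{HS} or \cite[Section~3]{Shm} for line bundles.

\begin{lemma}\label{LC}
For all $g\in\tg$,
\begin{equation}\label{FE}
(U_g\Phi_\lambda)^\natural=(U_g\Phi_\lambda)(0)\,\Phi_\lambda .
\end{equation}
Two distinct spherical functions in $L^2(\Omega,d\mu_\nu)$ are orthogonal.
\end{lemma}

\begin{proof}
Since $\tg=\tk AN$, every translate $U_gE_\lambda$ is a multiple of $E_\lambda\circ k$ for some $k\in K$,
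so its average over $K$ is a multiple of~$\Phi_\lambda$. Now $U_g\Phi_\lambda$ is an integral of multiples of
such translates. Hence $(U_g\Phi_\lambda)^\natural$ is also a multiple of~$\Phi_\lambda$, and evaluation at $0$ gives~\eqref{FE}.

Let $\Phi,\Phi'$ be square integrable spherical functions. Applying \eqref{FE} to both sides of
$\spr{T_w\Phi,\Phi'}=\spr{\Phi,T_w\Phi'}$ yields
$$ \Phi(w)\spr{\Phi,\Phi'}=\overline{\Phi'(w)}\spr{\Phi,\Phi'},\qquad w\in\Omega. $$
The case $\Phi=\Phi'$ shows that $\Phi'$ is real-valued. Thus $\spr{\Phi,\Phi'}\ne0$ implies $\Phi=\Phi'$.
\end{proof}

To a signature $\m$ we attach the parameter
\begin{equation}\label{LAM}
\lambda_\m:=\sum_{j=1}^rs_j\beta_j,\qquad s_j:=m_j+\frac{p-1-\nu-(j-1)a}2 .
\end{equation}

\begin{proposition}\label{PD}
$E_{-\lambda_\m}=F_\m$, and therefore $\Phi_{\lambda_\m}=F_\m^\natural$.
\end{proposition}

\begin{proof}
Let $g=n\exp H$ and $z=g0$. On the Siegel domain $g$ has positive Jacobian, so by the chain rule
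$J_g(0)$ is a positive multiple of $h(z,e)^p$. Its modulus is $h(z,z)^{p/2}$, whence
$J_g(0)^{1/p}=h(z,e)\Delta(y)^{1/2}$ by~\eqref{DET}. Using \eqref{MIN}, we find
$$ F_\m^\#(g)=\Delta(y)^{\nu/2}\Delta_\m(y^{-1})=e^{\sum_j(\nu/2-m_j)\beta_j(H)}=e^{(\rho-\lambda_\m)(H)}. $$
As $NA$ is transitive on~$\Omega$, comparison with \eqref{ELAM} proves the first claim. The second follows from \eqref{WEYL},
since $-1\in W$.
\end{proof}

We can now prove the theorem of Engli\v s, Youssfi and Zhang.

\begin{theorem}\label{TE}
Let $\nu\in\RR$ and $m\ge1$. Then $\crmv=\csmv$, and the spherical functions $\Phi_{\lambda_\m}$,
$\m\in\imv$, form an orthogonal basis of this space. With $d_\nu(\m):=\|\Phi_{\lambda_\m}\|^{-2}$,
\begin{align}
N^m_\nu(z,0)&=\sum_{\m\in\imv}d_\nu(\m)\,\Phi_{\lambda_\m}(z)=S^m_\nu(x,0),\label{T1}\\
N^m_\nu(z,w)&=h(z,w)^{-\nu}N^m_\nu(\phi_wz,0),\label{T2}\\
P^m_\nu(z,w)&=h(z,z)^{m-1}h(w,w)^{m-1}N^m_{\nu+2m-2}(z,w).\label{T3}
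\end{align}
In \eqref{T1}, $x$ denotes the radial coordinates of~$z$.
\end{theorem}

\begin{proof}
For $\m\in\imv$, the function $\Phi_{\lambda_\m}$ lies in $\crmv$ by Propositions \ref{PB} and~\ref{PD}.
For these $\m$ we have $0>s_1>\dots>s_r$, so no two of the $\lambda_\m$ differ by a signed permutation.
By \eqref{WEYL} and Lemma~\ref{LC}, the $\Phi_{\lambda_\m}$ are mutually orthogonal. There are $\#\imv$ of
them, so by Proposition~\ref{PA} they form a basis of $\crmv$, and $\crmv=\csmv$.

Let $N_0$ be the sum in~\eqref{T1}. Every $\Phi_{\lambda_\m}$ equals $1$ at the origin, so $N_0$
represents evaluation at $0$ on $\crmv=\csmv$. For arbitrary $f\in\cnmv$ we then have
$$ f(0)=f^\natural(0)=\spr{f^\natural,N_0}=\spr{f,N_0}, $$
which proves~\eqref{T1}. Replacing $f$ by $T_wf$ gives $h(w,w)^{\nu/2}f(w)=\spr{f,T_wN_0}$, which is
\eqref{T2} in view of~\eqref{TW}. Finally, multiplication by $h(z,z)^{m-1}$ maps $\cN^m_{\nu+2m-2}$ unitarily
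onto~$\cpmv$, and this gives~\eqref{T3}.
\end{proof}

\begin{remark}
In \cite{EYZ} the $\beta_j$ are numbered in the opposite order, and $\Phi_\lambda$ is written $\phi^\flat_{\lambda,\nu}$.
The coefficient is written $d_r(\lambda_\m,\nu)$ and is introduced as a point mass of the Plancherel measure.
Such a mass is the reciprocal of the squared norm of the corresponding spherical function, as is recorded
right after Theorem~11 there; so it is our $d_\nu(\m)$. In Section~4 of \cite{EYZ}, the
formulas for $f^\#$ and for the spherical function are printed with the opposite exponent of~$J$.
Our sign is the one that makes $f\mapsto f^\#$ an isometry, and the one that gives the kernels stated there for the ball.
\end{remark}

\section{Formal degrees}
The proof of \eqref{MAIN} is complete. In this section we show that the closed form of its coefficients
can also be had without the Plancherel formula. Fix a signature $\m$ with $2m_1<\nu-p+1$, abbreviate
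$\Phi:=\Phi_{\lambda_\m}$, and let $\amn\subset\cN^{|\m|+1}_\nu$ be the closed span of the $U_g\Phi$.
Normalize the Haar measure of $G=\tg/Z(\tg)$ so that $\int_G|f^\#|^2=\|f\|^2$.

\begin{proposition}\label{PF}
The space $\amn$ is an irreducible highest weight representation of~$\tg$. It is square integrable modulo the
center, with formal degree $d_\nu(\m)$.
\end{proposition}

\begin{proof}
By \eqref{FE} and the continuity of point evaluations, $f^\natural=f(0)\Phi$ for all $f\in\amn$. A nonzero closed
invariant subspace contains some $f$ with $f(0)\neq0$. It then contains $f^\natural$, and hence~$\Phi$.
This proves irreducibility. Next, \eqref{FE} gives $\spr{\Phi,U_g\Phi}=\|\Phi\|^2\Phi^\#(g)$, so
$$ \int_G|\spr{\Phi,U_g\Phi}|^2\,dg=\|\Phi\|^6=\frac{\|\Phi\|^4}{d_\nu(\m)}, $$
which identifies the formal degree.

Finally, $\partial\Psi(e^{i\theta}z)=e^{-i\theta}\partial\Psi(z)$. Hence for $f\in\amn$ the Fourier series of
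$\theta\mapsto f(e^{i\theta}z)$ has no frequencies below~$-|\m|$. The generator of the center of $\fk$ is
therefore semibounded, and its extreme eigenspace contains a highest weight vector for one of the two
orderings compatible with the complex structure.
\end{proof}

Harish-Chandra's theorem \cite[Theorem~4]{HC} states that a representation with these properties and with
infinitesimal character $\Lambda$ has formal degree
\begin{equation}\label{HCF}
C\prod_{\alpha>0}|\spr{\Lambda,\alpha}|.
\end{equation}
The product runs over the positive roots of~$\fg^{\CC}$, and $C$ depends only on the Haar measure.
The product is invariant under the Weyl group of~$\fg^\CC$, so it may be computed on any Cartan subalgebra.

With $s_j$ as in \eqref{LAM} and $\omega(s):=s\,\Gamma(s+\frac a2)/\Gamma(s+1-\frac a2)$, put
$$ \Pi(\m):=\prod_{j=1}^r|s_j|\Big(\frac{\nu+1-b}2+s_j\Big)_b\Big(\frac{\nu+1-b}2-s_j\Big)_b
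\prod_{i<j}\omega(s_i-s_j)\,\omega(-s_i-s_j). $$
All the factors are positive.

\begin{theorem}\label{TG}
If $2m_1<\nu-p+1$, then $d_\nu(\m)=c_\nu\,\Pi(\m)/\Pi(0)$.
\end{theorem}

\begin{proof}
Let $\fm$ be the centralizer of $\fa$ in~$\fk$, let $\ft$ be a Cartan subalgebra of~$\fm$, and let $\rho_\fm$ be
the half-sum of a system of positive roots of $(\fm,\ft)$. Denote by $\xi$ the differential of the character $J_k^{-\nu/p}$ of~$\tk$.
By \eqref{ELAM}, the function $E_{-\lambda_\m}$ is fixed by~$N$, and it transforms by $\lambda_\m-\rho$ under
$\fa$ and by $\xi$ under~$\fm$. It is thus a highest weight vector relative to $\fa+\ft$, with infinitesimal character
$$ \Lambda=\lambda_\m+\xi|_\ft+\rho_\fm . $$
Its translates and its average $\Phi$ have the same infinitesimal character, and hence so does~$\amn$.

We group the roots in \eqref{HCF} by their restrictions to~$\fa$. Those vanishing on $\fa$ give factors
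independent of~$\m$. Each of the others is a root of exactly one of the real rank one subalgebras $\fg'$
generated by the restricted root spaces along a line in~$\fa^*$. Since $\fm\cap\fg'$ is an ideal in~$\fm$, the
form $\rho_\fm$ restricts to the half-sum for $\fm\cap\fg'$. There are two cases.

For the line through $\beta_i\pm\beta_j$ we have $\fg'\cong\mathfrak{so}(a+1,1)$. The character $\xi$ vanishes on
$\fm\cap\fg'\cong\mathfrak{so}(a)$, which lies in the derived algebra of $\fk\cap\fg'\cong\mathfrak{so}(a+1)$.
In the usual coordinates $\epsilon_0,\dots,\epsilon_{[a/2]}$, the restriction of $\Lambda$ is therefore
$$ \big(s,\ \tfrac a2-1,\ \tfrac a2-2,\ \dots,\ \tfrac a2-[\tfrac a2]\big),\qquad s=s_i\pm s_j. $$
The roots in question are $\epsilon_0\pm\epsilon_k$, together with $\epsilon_0$ if $a$ is odd.
They contribute a constant times
$$ |s|^{a-2[a/2]}\prod_{k=1}^{[a/2]}\big|s^2-(\tfrac a2-k)^2\big|=\omega(|s|). $$

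For the line through $\beta_j$ we have $\fg'\cong\mathfrak{su}(b+1,1)$. The one-parameter subgroup of $\exp\fg'$
generated by the box operator of $e_j$ multiplies $e_j$ by $e^{2i\theta}$, and the Peirce $\frac12$-space of~$e_j$, which has dimension $p-2$,
by~$e^{i\theta}$. Its Jacobian is $e^{ip\theta}$, so $J^{-\nu/p}=e^{-i\nu\theta}$ on it, whatever $\Omega$ is.
Hence $\xi$ agrees on $\fk\cap\fg'\cong\mathfrak u(b+1)$ with the character of type $\nu$ for the ball in~$\CC^{b+1}$.
Modulo constant vectors, the restriction of $\Lambda$ is then
$$ \big(\tfrac\nu2+s_j,\ \tfrac{b-1}2,\ \tfrac{b-3}2,\ \dots,\ \tfrac{1-b}2,\ \tfrac\nu2-s_j\big). $$
The roots in question are the differences that involve the first or the last coordinate. They contribute
a constant times $|s_j|\,(\frac{\nu+1-b}2+s_j)_b\,(\frac{\nu+1-b}2-s_j)_b$.

Thus $d_\nu(\m)/\Pi(\m)$ does not depend on~$\m$. For $\m=0$, the function $\Phi$ is the average of the holomorphic
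function $h(z,e)^{-\nu}$. So $\Phi=1$ and $d_\nu(0)=c_\nu$.
\end{proof}

\begin{example}
For the unit ball of $\CC^d$ we have $r=1$, $b=d-1$ and $c_\nu=\pi^{-d}\Gamma(\nu)/\Gamma(\nu-d)$.
If $\m=(k)$, then $s_1=k+\frac{d-\nu}2$, and Theorem~\ref{TG} gives
$$ d_\nu(k)=\frac{(\nu-d-2k)\,\Gamma(d+k)\,\Gamma(\nu-k)}{\pi^d\,k!\,\Gamma(d)\,\Gamma(\nu-d+1-k)}, $$
the value listed in \cite[Section~4]{EYZ}. For a domain of rank two and $\nu>p+1$ it gives
$$ \frac{d_\nu(1,0)}{c_\nu}=\frac{d\,(\nu-p-1)(\nu-b-2-\frac a2)}{(\nu-1-\frac a2)(\nu-b-2)}. $$
Together with $\Phi_{\lambda_{(1,0)}}=1-\frac{\nu-p}d(x_1+x_2)$, this reproduces the kernel $S^2_\nu(x,0)$
found in \cite[Section~5]{EYZ} by inverting a Gram matrix. \qed
\end{example}

\end{document}
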